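\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\cX{\mathcal{X}}
\def\Ex{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\ii{\mathrm{i}}
\def\one{\mathbf{1}}

\title{Optimal Bounds for the Spectrum of a Stochastic Network\\ in Terms of the Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a generic network with detailed balance, a minimum spanning tree determines the exponential orders of all eigenvalues of the generator as the temperature tends to zero. We show that such a tree controls the spectrum of every irreducible network, with no small parameter, no genericness assumption, and no detailed balance. One run of Kruskal's algorithm on the stationary flows of a network with $n$ states gives rates $\gamma_1\le\ldots\le\gamma_{n-1}$. We prove that the $k$th relaxation rate lies between constant multiples of $k^{-1/3}(n-k)^{-2}\gamma_k$ and $n(n-k)^2\gamma_k$. Both bounds are attained up to logarithmic factors for all $n$ and $k$, so the optimal powers of $n$ are $-7/3$ and $3$. Under detailed balance they become $-2$ and $2$, and we find the best constants exactly for all $n$ and $k$.
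\end{abstract}

\section{Introduction}
We study irreducible continuous-time Markov chains, or stochastic networks, on a set $S$ of $n\ge2$ states. The generator $L$ has nonnegative off-diagonal entries and zero row sums. The motivating example is an energy landscape, for which
\begin{equation}\label{arr}
L_{ij}=\frac{k_{ij}}{k_i}\,e^{-(V_{ij}-V_i)/T}
\end{equation}
whenever the minima $i$ and $j$ are adjacent. Here $V_i$ and $V_{ij}=V_{ji}$ are the energies of the minima and the saddles, $k_i$ and $k_{ij}=k_{ji}$ are prefactors, and $T$ is the temperature. The relaxation rates $\lambda_1\le\ldots\le\lambda_{n-1}$ are the real parts of the nonzero eigenvalues of $-L$.

Wentzell \cite{W,FW} expressed the limits $\Delta_k=-\lim_{T\to0}T\log\lambda_k$ through optimal spanning forests, the $W$-graphs. Holley and Stroock \cite{HS} and Miclo \cite{Mi} described such exponents as depths of wells. Bovier, Eckhoff, Gayrard and Klein \cite{BEGK} obtained sharp estimates for well separated small eigenvalues of reversible chains. Cameron \cite{C} proved that for generic rates \eqref{arr} the optimal $W$-graphs form a nested family inside the minimum spanning tree. All the $\Delta_k$ can then be found by cutting this tree edge by edge.

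Cameron and Gan \cite{CG,GC} later computed the exponents without detailed balance and in the presence of ties, and found the prefactors when the optimal $W$-graphs are unique. Berglund and Dutercq \cite{BD} treated reversible networks with a symmetry group, and Buslov \cite{B} developed the combinatorics of the optimal forests. The eigenvalue estimates in \cite{C,CG,GC,BD} concern a fixed network in the limit $T\to0$. They do not say how accurate the tree is at a given temperature. This matters for large networks: the Lennard-Jones network in \cite{C} has 71887 states, and most gaps between its exponents are far below the temperatures of interest.

In this paper we determine that accuracy. We attach \emph{tree rates} $\gamma_1\le\ldots\le\gamma_{n-1}$ to an arbitrary irreducible network. For the rates \eqref{arr} with unit prefactors they equal $e^{-\Delta_k/T}$. Throughout the paper
$$m:=n-k,$$
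and $\lesssim$ denotes an inequality up to an absolute constant. Our main result (Theorem \ref{general}) is
\begin{equation}\label{main}
\frac{1}{k^{1/3}m^{2}}\ \lesssim\ \frac{\lambda_k}{\gamma_k}\ \le\ 11\,nm^2,\qquad 1\le k\le n-1,
\end{equation}
and the same bounds hold for the ordered moduli of the eigenvalues. For all $n$ and $k$, the lower bound is attained within a factor $O(\log^2 2k)$ and the upper bound within a factor $O(\log n)$ (Theorem \ref{sharp}). Under detailed balance the best constants have orders $m^{-2}$ and $nm$, and we give their exact values (Theorem \ref{reversible}). Hence the reversible bounds fail for general networks in both directions.

Several ingredients are borrowed. The tree rates come from the elder rule of zero-dimensional persistence \cite{EH}. The reversible lower bound is a path argument of the kind used for $\lambda_1$ in \cite{HS,DS}. The closest nonasymptotic result without detailed balance that we know is due to Mehta and Schulman \cite{MS}. They bound $\lambda_1$ by $30(n+\log(1/\min_i\pi_i))$ times the edge expansion, where $\pi$ is the invariant distribution. Lemma \ref{buser} below, proved differently, removes the dependence on $\pi$ and covers every $k$. The exponent $1/3$ in \eqref{main} comes from an inequality for $\tr(I-Q)^3$, where $Q$ is stochastic. The matching example uses a long chain of states to restore positivity, an idea familiar from the work of Boyle and Handelman \cite{BH}.

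Section \ref{s2} collects basic spectral facts. The bounds are proved in Section \ref{s3}, and their computation is described in Section \ref{s4}. Section \ref{s5} presents the extremal networks, and Section \ref{s6} concludes. Two longer proofs are placed in the appendices.

\section{Spectral properties of general networks}\label{s2}
Put $A=-L$. Zero is a simple eigenvalue of $A$, and the other eigenvalues have positive real parts. Counting multiplicities, we order their real parts as $\lambda_1\le\ldots\le\lambda_{n-1}$ and, separately, their moduli as $\hat\lambda_1\le\ldots\le\hat\lambda_{n-1}$. Then $\lambda_k\le\hat\lambda_k$.

Let $\pi$ be the invariant distribution. We call $\pi_i$ the \emph{mass} of the state $i$, and define the \emph{flows} and the \emph{conductances} by
$$q_{ij}=\pi_iL_{ij},\qquad c_{ij}=\tfrac12(q_{ij}+q_{ji}),\qquad i\ne j.$$
The flows are balanced: each set of states has equal inflow and outflow. Conversely, positive masses and balanced flows on a connected graph define an irreducible network, and their common normalization is immaterial. Detailed balance means $q_{ij}=q_{ji}$.

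We use the inner product $\langle f,g\rangle=\sum_i\pi_i\bar f_ig_i$. The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$. With $H=(A+A^*)/2$, the Dirichlet form is
$$\cE(f)=\re\langle f,Af\rangle=\langle f,Hf\rangle=\sum_{\{i,j\}}c_{ij}|f_i-f_j|^2 .$$
If $\{f_j\}$ is an orthonormal basis of an $A$-invariant subspace $V$, then
\begin{equation}\label{fan}
\sum_j\cE(f_j)=\re\tr(A|_V).
\end{equation}
Let $X_s$ be the stationary process. The resolvent $R_t=(I+tA)^{-1}$ is its transition matrix over an independent exponential time of mean $t$. Since $\re\langle R_tf,(I-R_t)f\rangle=t\cE(R_tf)\ge0$, we have
\begin{equation}\label{firm}
\|R_tf\|^2\le\re\langle f,R_tf\rangle,\qquad \|(I-R_t)f\|^2\le\re\langle f,(I-R_t)f\rangle .
\end{equation}
The same holds for $R_t^*$. In particular, $R_t$ and $I-R_t$ are contractions.

\section{The tree rates, Freidlin's cycles, and the spectrum}\label{s3}
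\subsection{The minimum spanning tree and its rates}
For $C\subset S$ let $\mu(C)=\max_{i\in C}\pi_i$. Kruskal's algorithm examines the edges in order of nonincreasing conductance, with ties broken arbitrarily, and accepts an edge if it joins two different components. The accepted edges form a minimum spanning tree $\cT$ for the costs $-\log c_{ij}$.

\begin{definition}\label{rates}
Suppose that an accepted edge $e$ joins the components $C_e'$ and $C_e''$, where $\mu(C'_e)\le\mu(C''_e)$. Its rate is $\gamma(e)=c_e/\mu(C'_e)$. List the edges of $\cT$ as $e_1,\ldots,e_{n-1}$ in order of nondecreasing rate, putting the later accepted edge first in case of a tie. The tree rates are $\gamma_k=\gamma(e_k)$.
\end{definition}

The components $C'_e$ and $C''_e$ play the role of Freidlin's cycles: no edge leaving either of them has conductance above $c_e$. Let $\cT_k=\cT\setminus\{e_1,\ldots,e_{k-1}\}$, and let $B_1,\ldots,B_k$ be the sets of states of its $k$ trees. We call these sets \emph{basins}.

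\begin{lemma}\label{comb}
$(i)$ One can choose a root in each basin so that $c_e\ge\gamma_k\pi_i$ for every state $i$ and every edge $e$ on the path in $\cT_k$ from $i$ to its root.

$(ii)$ With the minimum taken over all families of $k+1$ disjoint nonempty sets,
\begin{equation}\label{minimax}
\gamma_k=\min_{C_0,\ldots,C_k}\ \max_{0\le s\le k}\ \frac{\max\{c_{ij}:\ i\in C_s,\ j\notin C_s\}}{\mu(C_s)} .
\end{equation}
In particular, $\gamma_k$ does not depend on how ties are broken.
\end{lemma}
\begin{proof}
$(i)$ Insert the edges of $\cT_k$ in the order of acceptance, starting with every state as a root. Consider the insertion of $e$. An edge $e'$ accepted earlier inside $C'_e$ has $c_{e'}\ge c_e$ and $\mu(C'_{e'})\le\mu(C'_e)$. It therefore follows $e$ in the list and belongs to $\cT_k$. Hence $C'_e$ is a single tree of the current forest. Attach it to the tree at the other end of $e$, and keep the root of the latter. Only the paths of the states $i\in C'_e$ change. All edges inserted so far have conductance at least $c_e\ge\gamma_k\mu(C'_e)\ge\gamma_k\pi_i$.

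$(ii)$ Given $k+1$ disjoint sets, pick a heaviest state in each. Two of these states share a basin, whose root lies outside at least one of the two sets. By $(i)$, the ratio in \eqref{minimax} for that set is at least $\gamma_k$.

Conversely, mark $e_1,\ldots,e_k$, and call a set \emph{deep} if its ratio is at most $\gamma_k$. Both components joined by a marked edge are deep. We claim that a Kruskal component with $j\ge1$ marked edges contains $j+1$ disjoint deep sets. This property survives a merger along an unmarked edge. At a merger along a marked edge, a side with $j'\ge0$ marked edges supplies $j'+1$ deep sets, namely itself if $j'=0$. The claim follows by induction, and we apply it to $S$.
\end{proof}

Let $\chi_w=\one_{B_w}/\sqrt{\pi(B_w)}$. Let $\Pi$ be the orthogonal projection onto the span of $\chi_1,\ldots,\chi_k$, and set
$$\Pi^\perp=I-\Pi,\qquad \tau=m^2/\gamma_k,\qquad G_t=(I+tH)^{-1/2}.$$

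\begin{lemma}\label{poincare}
For all $f$ and all $t>0$,
$$4\sin^2\!\Big(\frac{\pi}{4m+2}\Big)\gamma_k\|\Pi^\perp f\|^2\le\cE(f),\qquad \|\Pi^\perp f\|^2\le\tau\cE(f),\qquad \|\Pi^\perp G_t\|_2^2\le\tau/t .$$
\end{lemma}
\begin{proof}
Number the $m$ non-root states so that ancestors come first, and index each edge of $\cT_k$ by its endpoint farther from the root. Let $\nabla f\in\mathbb C^m$ list the increments of $f$ along these edges, each multiplied by $\sqrt{c_e}$. Then $|\nabla f|^2\le\cE(f)$ and
$$\sqrt{\pi_i}\,(f_i-f_{{\rm root}(i)})=(K\nabla f)_i,$$
where $K_{ie}=\sqrt{\pi_i/c_e}$ if $e$ is on the path from $i$ to its root, and $K_{ie}=0$ otherwise. Consequently $\|\Pi^\perp f\|\le|K\nabla f|$.

By Lemma \ref{comb}$(i)$, $\sqrt{\gamma_k}K$ is dominated entrywise by the $m\times m$ lower triangular matrix of ones. That matrix has operator norm $1/(2\sin\frac{\pi}{4m+2})$ and Hilbert--Schmidt norm at most $m$. This gives the first two bounds. The third follows because $\cE(G_tf)\le\|f\|^2/t$, so that $\|\nabla G_t\|^2\le1/t$.
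\end{proof}

\subsection{Networks with detailed balance}
Let $K_{n,k}$ be the largest eigenvalue of $n\diag(a)-aa^T$, maximized over the vectors $a=(a_0,\ldots,a_k)$ of positive integers with sum $n$. The quadratic form of this matrix is $\sum_{s<s'}a_sa_{s'}(x_s-x_{s'})^2$. We have
$$K_{n,1}=2\lfloor n^2/4\rfloor,\qquad K_{n,n-1}=n,\qquad nm/2\le K_{n,k}\le nm .$$
The upper estimate holds because $a_s\le m$. For the lower one, take $a_0,a_1\ge m/2$ with $a_0+a_1=m+1$, and a vector $x\perp a$ supported on these two coordinates.

\begin{theorem}\label{reversible}
Every irreducible network with detailed balance satisfies
$$4\sin^2\!\Big(\frac{\pi}{4m+2}\Big)\,\gamma_k\le\lambda_k\le K_{n,k}\,\gamma_k,\qquad 1\le k\le n-1 .$$
Both constants are best possible for every $n$ and $k$.
\end{theorem}
\begin{proof}
Here $A=H$. The lower bound follows from Lemma \ref{poincare} and the min-max principle, since $\ker\Pi$ has codimension $k$.

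For the upper bound take optimal sets in \eqref{minimax}, and add all remaining states to a set with the largest $\mu$. Write $a_s=|C_s|$ and $\mu_s=\mu(C_s)$ for the resulting partition. Each edge between $C_s$ and $C_{s'}$ has conductance at most $\gamma_k\min(\mu_s,\mu_{s'})$. For a real function $f=\sum_sx_s\one_{C_s}$ we get
\begin{align*}
\cE(f)&\le\gamma_k\int_0^\infty\sum_{s<s':\ \mu_s,\mu_{s'}>h}a_sa_{s'}(x_s-x_{s'})^2\,dh\\
&\le\gamma_kK_{n,k}\int_0^\infty\sum_{s:\ \mu_s>h}x_s^2\,dh\ \le\ \gamma_kK_{n,k}\|f\|^2 .
\end{align*}
These functions form a space of dimension $k+1$, so the min-max principle applies again. Optimality is shown in Section \ref{s51}.
\end{proof}

\subsection{Arbitrary networks}
\begin{theorem}\label{general}
There is an absolute constant $c_0>0$ such that every irreducible network satisfies
$$\frac{c_0}{k^{1/3}m^2}\,\gamma_k\le\lambda_k\le\hat\lambda_k\le11\,nm^2\,\gamma_k,\qquad 1\le k\le n-1 .$$
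\end{theorem}

The min-max principle no longer describes the eigenvalues. Three lemmas take its place. The first one yields the upper bound.

\begin{lemma}\label{buser}
Let $C_0,\ldots,C_k$ be disjoint nonempty sets, and suppose that the flow out of each $C_s$ is at most $\phi\,\pi(C_s)$. Then $\hat\lambda_k\le11\,m\phi$.
\end{lemma}
\begin{proof}
Let $\zeta$ be an independent exponential time of mean $t$. The probability that $X$ leaves $C_s$ during $[0,\zeta]$ is at most $t\phi\,\pi(C_s)$, and so is the probability that it enters $C_s$. For $f=\sum_sx_s\one_{C_s}$, Eq.~\eqref{firm} gives
$$\|(I-R_t)f\|^2\le\tfrac12\Ex|f(X_\zeta)-f(X_0)|^2\le2t\phi\sum_s|x_s|^2\pi(C_s)=2t\phi\|f\|^2 .$$
Thus the $m$th largest singular value of the contraction $I-R_t$ is at most $\sqrt{2t\phi}$.

On the other hand, $A$ has $m$ eigenvalues $z$ with $|z|\ge\hat\lambda_k$. The corresponding eigenvalues $tz/(1+tz)$ of $I-R_t$ have modulus at least $\exp(-1/(t\hat\lambda_k))$. By Weyl's inequality \cite{HJ}, the modulus of a product of $m$ eigenvalues is at most the product of the $m$ largest singular values. Hence $\exp(-m/(t\hat\lambda_k))\le\sqrt{2t\phi}$. Choosing $2t\phi=1/e$ gives $\hat\lambda_k\le4e\,m\phi$.
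\end{proof}

\begin{lemma}\label{cube}
For every stochastic matrix $Q$ and every set $U$ of indices, possibly empty,
$$\tr(I-Q)^3\ge\sum_{w\in U}\big(1-3Q_{ww}-3(Q^3)_{ww}\big).$$
\end{lemma}
\begin{proof}
Write $I-Q=D-N$, where $D$ is diagonal with entries $d_w=1-Q_{ww}$. Then
$$\tr(D-N)^3=\sum_wd_w^3+3\tr(DN^2)-\tr N^3\ge\sum_wd_w^3-\sum_{u,v,w}N_{uv}N_{vw}N_{wu}.$$
The triples meeting $U$ contribute at most $3\sum_{w\in U}(Q^3)_{ww}$ to the last sum. For the other triples write $N_{uv}=d_uP_{uv}$, with $P$ substochastic on the complement of $U$. Since $3d_ud_vd_w\le d_u^3+d_v^3+d_w^3$, they contribute at most $\sum_{w\notin U}d_w^3(P^3)_{ww}\le\sum_{w\notin U}d_w^3$. Finally, $d_w^3\ge1-3Q_{ww}$.
\end{proof}

The third lemma says that slowly decaying, rapidly rotating modes force the existence of many basins in which the process is unlikely to be found again. It is proved in Appendix \ref{appA}.

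\begin{lemma}\label{rotation}
There is an absolute constant $\eta_0\in(0,1)$ with the following property. Let $t\ge\tau$ and $0<t\delta\le\eta_0$. Suppose that $A$ has $J$ eigenvalues $z$, counted with multiplicity, such that $\re z\le\delta$ and $|\im z|>1/t$. Then at least $2J$ basins satisfy $\langle\chi_w,(R_t+R_t^3)\chi_w\rangle\le1/6$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
Each optimal set $C_s$ in \eqref{minimax} has at most $m$ states. By balance, its outflow equals $\sum_{i\in C_s,\,j\notin C_s}c_{ij}$, which is at most $nm\gamma_k\pi(C_s)$. Lemma \ref{buser} gives the upper bound.

For the lower bound put $t=36\tau$, $R=R_t$, $\epsilon=\tau/t=1/36$ and $\eta=t\lambda_k$. We must show that $\eta\gtrsim k^{-1/3}$, so we may assume $\eta\le\eta_0$. Select $k$ nonzero eigenvalues of $A$ with real parts at most $\lambda_k$. Let $J$ be the number of selected eigenvalues with $|\im z|>1/t$. We estimate $\tr F(R)$ from both sides, where
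$$F(x)=1-(1-x)^3=3x-3x^2+x^3 .$$

\emph{The estimate from above.} On the range of $\Pi$, in the basis $\{\one_{B_w}\}$, the operator $\Pi R\Pi$ is a $k\times k$ stochastic matrix $Q$. The operator $G_t(I+tA)G_t$ is the identity plus a skew-adjoint operator, so its inverse is a contraction. It follows that $R^p=G_tZ_pG_t$ with $\|Z_p\|\le1$ for every $p\ge1$. By Lemma \ref{poincare},
$$\|\Pi^\perp R^p\Pi^\perp\|_1\le\epsilon,\qquad \|\Pi R^{p}\Pi^\perp R\Pi\|_1\le\|R^p\Pi^\perp\|_2\|\Pi^\perp R\|_2\le\epsilon .$$
Induction gives $\|\Pi R^p\Pi-(\Pi R\Pi)^p\|_1\le(p-1)\epsilon$, and hence $|\tr R^p-\tr Q^p|\le p\epsilon$. Therefore
$$\tr F(R)\le k-\tr(I-Q)^3+12\epsilon .$$
We also have $Q_{ww}=\langle\chi_w,R\chi_w\rangle$ and $\sum_w|(Q^3)_{ww}-\langle\chi_w,R^3\chi_w\rangle|\le2\epsilon$. Lemma \ref{cube}, applied to the $2J$ basins of Lemma \ref{rotation}, gives $\tr(I-Q)^3\ge J-6\epsilon$. Thus
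\begin{equation}\label{above}
\tr F(R)\le k-J+\tfrac12 .
\end{equation}

\emph{The estimate from below.} An eigenvalue $z$ of $A$ contributes $1-\re\omega^3$ to $\tr F(R)$, where $\omega=tz/(1+tz)$. All contributions are nonnegative because $|\omega|\le1$, and $z=0$ contributes $1$. Consider one of the $k-J$ selected eigenvalues for which $tz=x+\ii y$ has $0<x\le\eta$ and $|y|\le1$. Then $\omega$ is a positive multiple of $x+x^2+y^2+\ii y$. If $\re\omega^3>0$, then
$$\sqrt3\,|y|<x+x^2+y^2\le2x+|y|,$$
which implies $|\omega|\le|tz|\le3\eta$. In all cases $\re\omega^3\le27\eta^3$, so
$$\tr F(R)\ge k+1-J-27k\eta^3 .$$
Comparison with \eqref{above} gives $\eta^3\ge1/(54k)$.
\end{proof}

\subsection{Wentzell's exponents and the slow eigenvectors}
For the rates \eqref{arr} we may take $\pi_i=k_ie^{-V_i/T}$ and $c_{ij}=k_{ij}e^{-V_{ij}/T}$. With unit prefactors, \eqref{minimax} shows that $-T\log\gamma_k$ does not depend on $T$. By Theorem \ref{reversible} it equals $\Delta_k$. If all prefactors lie in $[1/\theta,\theta]$, then $\gamma_k$ changes by a factor of at most $\theta^2$. Since $4\sin^2\frac{\pi}{4m+2}\ge m^{-2}$, we obtain
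$$|T\log\lambda_k+\Delta_k|\le2T\log(\theta n)\qquad\text{for all $k$ and all $T>0$.}$$
Thus the eigenvalue asymptotics of \cite{C} hold uniformly in $k$, with arbitrary ties, and for growing networks as long as $T\log(\theta n)\to0$.

The eigenvectors can be controlled too. In any irreducible network, let $k\ge2$ and let $P$ be the orthogonal projection onto a $k$-dimensional invariant subspace whose eigenvalues have real parts $0,\lambda_1,\ldots,\lambda_{k-1}$. Equation \eqref{fan}, Lemma \ref{poincare} and Theorem \ref{general} give
$$\|P-\Pi\|_2^2=2\tr(\Pi^\perp P)\le2\tau\sum_{j<k}\lambda_j\le22\,n^6\,\frac{\gamma_{k-1}}{\gamma_k}.$$
One large gap in the tree rates therefore suffices for the indicators of the basins to approximate the slow subspace in $\ell^2(\pi)$.

\section{An algorithm for enclosing the spectrum}\label{s4}
Definition \ref{rates} is evaluated by the usual union-find computation of persistence \cite{EH}.

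\medskip\noindent{\bf Algorithm 1.}
\begin{enumerate}
\item Sort the edges by nonincreasing conductance. Make each state $i$ a component with label $\pi_i$.
\item Scan the edges. If $e$ joins two components with labels $\mu'\le\mu''$, record $c_e/\mu'$, merge the components, and give the union the label $\mu''$.
\item Sort the recorded numbers. They are $\gamma_1,\ldots,\gamma_{n-1}$.
\end{enumerate}
For a network with $N_e$ edges the cost is $O(N_e\log n)$ once $\pi$ is known. For the rates \eqref{arr}, $\pi$ is explicit. In general it must be computed first, but a rough approximation is enough: by \eqref{minimax}, errors by a factor of at most $\theta$ in the masses change each $\gamma_k$ by a factor of at most $\theta^2$.

\section{Extremal networks}\label{s5}
We specify networks by masses and balanced flows. The following operation lowers conductances while nearly preserving the eigenvalues.

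\begin{observation}\label{clone}
Replace each state $i$ by $a_i$ copies, and divide its mass among them in any positive proportions. Split each flow $q_{ij}$ equally among the $a_ia_j$ pairs of copies. Put a flow $\Omega$ in both directions between any two copies of the same state. As $\Omega\to\infty$, the spectrum of the new matrix $A$ consists of eigenvalues tending to the original ones and of $\sum_i(a_i-1)$ eigenvalues whose real parts tend to infinity.
\end{observation}
Indeed, the new matrix is $A_1+\Omega A_2$, where $A_2$ is self-adjoint and nonnegative. Its kernel consists of the functions that are constant on the copies of each state, and the compression of $A_1$ to this kernel is the original $A$. Taking the Schur complement gives the bounded eigenvalues, and dividing by $\Omega$ gives the others.

\subsection{Networks with detailed balance}\label{s51}
Attach a path of $m$ states of mass $1$, by one of its ends, to a connected set of $k$ states of mass $M>1$. Give all edges conductance $1$. Then $\gamma_k=1$ by \eqref{minimax}. As $M\to\infty$, $\lambda_k$ tends to the least eigenvalue of the path with one absorbing end, which is $4\sin^2\frac{\pi}{4m+2}$.

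Next let $a$ be a maximizer in the definition of $K_{n,k}$. Take $k+1$ states of mass $1$ with flows $a_sa_{s'}$, so that $A=n\diag(a)-aa^T$. Apply Observation \ref{clone}, giving one copy of each state mass $1-\theta$ or more. Edges between copies of different states have conductance $1$, so $\gamma_k\le1/(1-\theta)$, while $\lambda_k\to K_{n,k}$. Letting $\theta\to0$ completes the proof of Theorem \ref{reversible}.

\subsection{Networks without detailed balance}
\begin{theorem}\label{sharp}
For all $1\le k<n$, each of the following holds for some irreducible network with $n$ states:
$$(i)\quad\lambda_k\gtrsim\frac{nm^2}{\log n}\,\gamma_k;\qquad\qquad(ii)\quad\hat\lambda_k\lesssim\frac{\log^2(2k)}{k^{1/3}m^2}\,\gamma_k .$$
\end{theorem}
\begin{proof}
Part $(ii)$ is proved in Appendix \ref{appB}. If $m\lesssim\log n$, part $(i)$ follows from Section \ref{s51}. We may therefore assume that $m/\log n$ is large. Put
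$$r=\lfloor m/4\rfloor+1,\qquad h=m-3(r-1)\ge m/4,\qquad \epsilon=\frac{6\log n}{h-1}\in[1/n,1].$$

We start from a winning streak chain $L^0$ (cf.\ \cite{LP}). It moves along $1\to2\to\ldots\to h\to b$ at rate $1$, and jumps from every other state to $1$ at rate $\epsilon$. On functions modulo constants these restarts act as $-\epsilon I$. Hence $-L^0$ has the eigenvalue $1+\epsilon$ with multiplicity $h$. Invariant masses are $\pi^0_b=1$ and $\pi^0_i=\epsilon(1+\epsilon)^{h-i}$. Note that $\pi_1^0/\pi_h^0\ge n^3$ and $\pi_1^0\ge n^2$.

For $\kappa\ge0$ let $f_i=\Ex_ie^{-\kappa\tau_b}$, where $\tau_b$ is the hitting time of $b$. Let $g_i$ be the same quantity for the time-reversed chain. Counting the jumps $h\to b$ gives, for $\kappa>0$,
$$f_1\le\int_0^\infty e^{-\kappa s}(e^{sL^0})_{1h}\,ds\le\frac{\pi_h^0}{\kappa\pi_1^0}\le\frac1{\kappa n^3}.$$
If $k>n/2$, choose $\kappa\in(0,\epsilon]$ so that $f_1=1/n$. If $k\le n/2$, take $\kappa=0$, so that $f=g=\one$.

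Define masses $\pi_i=\pi^0_if_ig_i$ and flows $q_{ij}=\pi_i^0g_iL^0_{ij}f_j$. At each $i\ne b$ the inflow and the outflow both equal $\pi_i(\kappa-L^0_{ii})$. The flows are thus balanced at $b$ as well, which means $q_{hb}=\epsilon g_h=\epsilon f_1=q_{b1}$. The reversed chain enters $b$ only from $1$, so $g_1\ge g_h=f_1\ge1/n$. Hence $\pi_1\ge1=\pi_b$.

Join $b$ to $k-1$ new states of mass $M$, each by a symmetric flow $\beta$. If $k>n/2$, put $(k-1)\beta=\epsilon(1-f_1)+\kappa$. The block of $A$ on $\{1,\ldots,h,b\}$ is then $\diag(f)^{-1}(\kappa I-L^0)\diag(f)$. If $k\le n/2$, the block is arbitrarily close to this matrix for small $\beta\le\epsilon/n$. In both cases $\beta\lesssim\epsilon/n$, and for large $M$ the matrix $A$ has $h$ eigenvalues with real parts above $1$.

Finally apply Observation \ref{clone} with $r$ copies of each of the states $1$, $h$ and $b$, one copy receiving half of the mass. There are now $n$ states. For large $\Omega$ there are $h+3(r-1)=m$ eigenvalues with real parts above $1$, so $\lambda_k>1$. In \eqref{minimax} use the $k-1$ singletons of mass $M$, the set of copies of $b$, and the set of all other states. Each of these sets has $\mu\ge1/2$, so
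$$\gamma_k\le2\max\Big(\frac{\epsilon f_1}{r^2},\frac\beta r\Big)\lesssim\frac{\epsilon}{nm}\lesssim\frac{\log n}{nm^2}.$$
This proves $(i)$.
\end{proof}

\section{Conclusion}\label{s6}
The minimum spanning tree of the stationary flows locates every relaxation rate of every irreducible network within a polynomial factor. Under detailed balance, the extreme values of $\lambda_k/\gamma_k$ are given exactly by Theorem \ref{reversible}. Without it, the infimum and the supremum of this ratio, over all $k$ and all networks with $n$ states, are $n^{-7/3+o(1)}$ and $n^{3+o(1)}$. We have not determined whether the logarithmic factors separating Theorems \ref{general} and \ref{sharp} are necessary, and we have not optimized $c_0$.

\appendix
\section{Proof of Lemma \ref{rotation}}\label{appA}
Let $J\ge1$, and let $\eta=t\delta$ be sufficiently small.

\emph{Step 1: approximate eigenfunctions.} By Schur's theorem there is a $J$-dimensional invariant subspace $V$ carrying the given eigenvalues. Write $A|_V=H_V+\ii Y$ with $H_V$ and $Y$ self-adjoint. Then $H_V\ge0$ and $\tr H_V\le J\delta$. Duhamel's formula gives
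\begin{equation}\label{duh}
\|e^{-sA}|_V-e^{-\ii sY}\|_1\le sJ\delta,\qquad s\ge0 .
\end{equation}
Let $f_1,\ldots,f_J$ be an orthonormal eigenbasis of $Y$, with eigenvalues $y_j$. Averaging \eqref{duh} over an exponential time of mean $8t$, we find
$$\sum_j\frac1{1+64t^2y_j^2}\le|\tr(R_{8t}|_V)|+8\eta J\le\frac J8+8\eta J\le\frac J4 .$$
So the set $\mathcal I=\{j:|y_j|\ge1/(8t)\}$ has at least $J/2$ elements. For $Z_j(s)=f_j(X_s)-e^{-\ii sy_j}f_j(X_0)$, Eq.~\eqref{duh} also gives
\begin{equation}\label{Z}
\sum_j\Ex|Z_j(s)|^2=2\re\tr\big(I-e^{\ii sY}e^{-sA}|_V\big)\le2sJ\delta .
\end{equation}
From now on, sums over $j$ run over $\mathcal I$.

\emph{Step 2: good basins.} Define
\begin{gather*}
\xi_{wj}=\langle\chi_w,f_j\rangle,\qquad a_w=\sum_j|\xi_{wj}|^2,\qquad \nu_w=\sum_j\|\one_{B_w}\Pi^\perp f_j\|^2,\\
D_w(s)=\sum_j\Ex\big[|Z_j(s)|^2;\,X_0\in B_w\big],\qquad \bar D_w=\int_0^\infty D_w(s)\,e^{-s/(2t)}\,\frac{ds}s .
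\end{gather*}
Lemma \ref{poincare} and \eqref{fan} give $\sum_w\nu_w\le\eta J$, and hence $\sum_wa_w\ge J/2-\eta J\ge J/3$. By \eqref{Z}, $\sum_w\bar D_w\le4\eta J$. Call $w$ \emph{good} if $a_w>0$ and $\nu_w+\bar D_w\le30\eta a_w$. The other basins have total weight $\sum a_w\le J/6$, so
\begin{equation}\label{goodmass}
\sum_{w\ \rm good}a_w\ge J/6 .
\end{equation}

\emph{Step 3: returns to a good basin are unlikely.} Fix a good $w$, and let
$$p_w(s)=\langle\chi_w,e^{-sA}\chi_w\rangle=\Pb(X_s\in B_w\mid X_0\in B_w).$$
On the event $\{X_0,X_s\in B_w\}$ we have
$$(1-e^{-\ii sy_j})\frac{\xi_{wj}}{\sqrt{\pi(B_w)}}=Z_j(s)-\Pi^\perp f_j(X_s)+e^{-\ii sy_j}\Pi^\perp f_j(X_0).$$
Squaring, integrating over this event and summing over $j$ gives
\begin{equation}\label{ret}
p_w(s)\sum_j|\xi_{wj}|^2|1-e^{-\ii sy_j}|^2\le3\big(D_w(s)+2\nu_w\big).
\end{equation}
Let $y^*$ be a median of the numbers $|y_j|$ with weights $|\xi_{wj}|^2$, and put $\sigma=1/(8y^*)\le t$. Let $\zeta$ be exponential of mean $\sigma$, or exponential of mean $t$, or a sum of three independent exponentials of mean $t$. In each case the density of $\zeta$ is $O(e^{-s/(2t)}/s)$, so $\Ex D_w(\zeta)\lesssim\eta a_w$.

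If $|y|\ge y^*$, then $|y|t\ge|y|\sigma\ge1/8$. The density of $\zeta y$ modulo $2\pi$ is then bounded by an absolute constant, and $\Pb(|1-e^{-\ii\zeta y}|\le\theta)\lesssim\theta$. The indices with $|y_j|\ge y^*$ carry weight at least $a_w/2$. By Markov's inequality, the sum in \eqref{ret} at $s=\zeta$ is at least $\theta^2a_w/4$ outside an event of probability $O(\theta)$. Taking $\theta=\eta^{1/3}$, we get
\begin{equation}\label{small}
\Ex p_w(\zeta)\lesssim\theta+\eta/\theta^2\lesssim\eta^{1/3}.
\end{equation}
The last two choices of $\zeta$ show that $\langle\chi_w,(R_t+R_t^3)\chi_w\rangle\le1/6$.

\emph{Step 4: there are many good basins.} Take the first choice of $\zeta$. By the Cauchy--Schwarz inequality,
$$\sum_j\Big|\langle\chi_w,R_\sigma f_j\rangle-\frac{\xi_{wj}}{1+\ii\sigma y_j}\Big|^2\le\Ex D_w(\zeta)\lesssim\eta a_w .$$
Now use \eqref{firm} for $R_\sigma^*$, Bessel's inequality, and the indices with $|y_j|\le y^*$:
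$$\Ex p_w(\zeta)\ge\|R_\sigma^*\chi_w\|^2\ge\sum_j|\langle\chi_w,R_\sigma f_j\rangle|^2\ge\frac12\sum_j\frac{|\xi_{wj}|^2}{1+\sigma^2y_j^2}-O(\eta)a_w\ge\frac{a_w}5 .$$
Hence $a_w\lesssim\eta^{1/3}$ by \eqref{small}. By \eqref{goodmass}, the number of good basins is $\gtrsim J\eta^{-1/3}$. This exceeds $2J$ if $\eta_0$ is small enough.\qed

\section{Proof of Theorem \ref{sharp}$(ii)$}\label{appB}
For bounded $k$ the first example of Section \ref{s51} suffices, so let $k$ be large. We couple a path of $m+1$ states to $k-1$ further states. The coupling moves the first nonzero eigenvalue of the path, together with all the new eigenvalues, into a small disc.

Let $\rho=c_1k^{1/3}$, where the small absolute constant $c_1$ is fixed in Step 3. Put $\ell=\log\rho$ and $\Lambda=\ell^6$. Asymptotic notation refers to $\rho\to\infty$ and is uniform in $m$.

\emph{Step 1: an entire function.} Let $\Sigma=\{u:|\arg u|<\pi/6\}$. The Mittag-Leffler function $\mathsf M(u)=\sum_{j\ge0}u^j/\Gamma(1+j/3)$ equals $3e^{u^3}+O(1)$ in $\Sigma$ and is bounded outside $\Sigma$ \cite[Chapter 1]{P}. Its series shows that $\mathsf M'=3u^2\mathsf M+O(1+|u|)$. Put $v_i=(2\Lambda)^{1/3}e^{i/\ell^2}$, and let $N\sim\ell^3$ be the largest index with $v_N\le\rho$. Define
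$$b(u)=u\prod_{i=0}^N(1-u/v_i),\qquad E(u)=1+e^{-\Lambda}b(u)\mathsf M(u).$$
We work in the disc $|u|\le10\rho$, where $|b|\le e^{o(\Lambda)}$ and $|E|\le e^{O(\rho^3)}$. By Jensen's formula, $E$ has $O(\rho^3)$ zeros in $|u|\le9\rho$. Moreover,
\begin{equation}\label{out}
|E(u)-1|\le e^{-\Lambda/2}\quad\text{if }u\notin\Sigma\text{ or }|u|^3\le\Lambda/4 .
\end{equation}
Let $v$ be a node $v_i$ nearest to $u$. All other nodes satisfy $|u-v_i|\gtrsim\max(|u|,v_i)/\ell^2$. Consequently
\begin{gather}
b'(u)/b(u)=(u-v)^{-1}+O(\ell^5/|u|),\label{logder}\\
|E(u)-1|\ge e^{v^3-\Lambda-o(\Lambda)}|u-v|\ge e^{v^3/3}|u-v|\quad\text{if }|u-v|\le2v^{-2}.\label{near}
\end{gather}
By \eqref{near}, $E$ changes sign between $v_i-v_i^{-2}$ and $v_i+v_i^{-2}$. It therefore has a real zero $u_i$ in this interval, for $0\le i\le N$. These zeros are at least $1$ apart.

We claim that
\begin{equation}\label{simple}
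|E(u)|\le\tfrac12\quad\Longrightarrow\quad u\in\Sigma,\quad|u|^3\ge(1-o(1))\Lambda,\quad|E'(u)|\ge1 .
\end{equation}
Indeed, $|\mathsf M(u)|\ge e^{\Lambda-o(\Lambda)}$ at such a point, which gives the first two conclusions. By \eqref{logder},
$$E'/(E-1)=(3+o(1))u^2+(u-v)^{-1}.$$
If $|u-v|\ge|u|^{-2}$, the first term dominates. Otherwise \eqref{near} gives $|u-v|\le\frac32e^{-v^3/3}$, and the second term dominates. In both cases the sum has modulus at least $|u|^2$, which proves \eqref{simple}.

In particular, the zeros are simple and lie in $\Sigma$. If $|u|\le2\rho$ and $|E(u)|\le1/2$, lift the segment from $E(u)$ to $0$ by local inverses of $E$. By \eqref{simple} this produces a zero within distance $|E(u)|$ of $u$. Hence every unit interval in $[1,2\rho]$ contains a radius whose circle satisfies $|E|\gtrsim\rho^{-3}$ and $|u+\rho/2|\gtrsim\rho^{-3}$. Call such a radius \emph{regular}.

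Let $N_0=\lfloor\ell^2/10\rfloor$, and set $U_j=(\Lambda/4)^{1/3}$ for $1\le j\le N_0$. Choose regular radii $U_j\in(u_{j-1},u_j)$ for $N_0<j\le N$, and a single regular radius $U_j=U\in(u_N,u_N+1)$ for all $j>N$. Then $U\sim\rho$.

We will also use the following estimate, with an absolute constant $c_2>0$:
\begin{equation}\label{amp}
\prod_{i=1}^j|1-u_i/u|\le e^{-c_2\ell^2}\quad\text{if }N_0\le j\le N,\quad u\in\Sigma,\quad\tfrac12\le u_j/|u|\le\tfrac32 .
\end{equation}
To see it, put $s=u_i/|u|\le3/2$. The square of the $i$th factor is at most $1-\sqrt3s+s^2\le1$. The last $N_0$ factors have $s\in[0.4,1.5]$, where this expression is below $2/3$.

\emph{Step 2: an expansion with positive coefficients.} We pass to the variable $x=1/u$. Put $p=2/\rho$, $r_j=1/u_j$ for $1\le j\le N$, and $r_j=0$ for $j>N$. Define
$$D_j(x)=\prod_{i=1}^j(r_i-x),\qquad\Psi(x)=\frac{x+2p}{x+p},\qquad\Phi(x)=\frac{\Psi(x)}{E(1/x)} .$$
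Let $\cX$ be the set of reciprocals of the zeros of $E$ in $|u|<U$ other than $u_1,\ldots,u_N$. This set lies in $\Sigma$, is closed under conjugation, contains $1/u_0$, and has $O(\rho^3)$ elements. For $\xi\in\cX$ let $j(\xi)\in[N_0,N]$ be the largest $j$ with $U_j<1/|\xi|$. Set $w_\xi=\rho^{-5}D_{j(\xi)}(0)$ and
\begin{equation}\label{theta}
\Theta(x)=1-\Phi(x)-\sum_{\xi\in\cX}\frac1{D_{j(\xi)}(x)}\Big(\frac{w_\xi}{-x}+\frac{d_\xi}{\xi-x}\Big),
\end{equation}
where $d_\xi$ is chosen so that $\Theta$ has no pole at $\xi$.

By \eqref{simple}, the residue of $\Phi$ at $\xi$ has modulus at most $2$, so $|d_\xi|\le2|D_{j(\xi)}(\xi)|$. If $j(\xi)>N_0$, then $u_{j(\xi)}|\xi|=1+o(1)$. If $j(\xi)=N_0$, this product lies between $1-o(1)$ and $2^{1/3}e^{1/10}+o(1)<3/2$. Thus \eqref{amp} applies and gives
\begin{equation}\label{dw}
|d_\xi|\le2e^{-c_2\ell^2}D_{j(\xi)}(0)\le w_\xi/8 .
\end{equation}

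The function $\Theta D_N$ is analytic in $|x|>p$ and is $O(|x|^{N-1})$ at infinity. Its Laurent series yields real numbers $\alpha_j$ such that
\begin{equation}\label{newton}
\Theta(x)=\sum_{j\ge1}\frac{\alpha_j}{D_j(x)}\quad(|x|>p),\qquad\alpha_j=-\frac1{2\pi\ii}\oint\Theta D_{j-1}\,dx,
\end{equation}
where the integral is over a large circle. We claim that, uniformly in $j\ge1$,
\begin{equation}\label{alpha}
\alpha_j=(1+o(1))\,p\,D_{j-1}(-p)>0 .
\end{equation}
The function $1-\Psi=p/(-p-x)$ contributes exactly $pD_{j-1}(-p)$. For the remainder $\Theta-(1-\Psi)$, shrink the contour to $|x|=1/U_j$. The only pole that may be crossed is $-p$. By \eqref{out}, it contributes at most $e^{-\Lambda/2}pD_{j-1}(-p)$ in modulus. On the new contour we treat the two parts of the remainder separately.

First consider the sum over $\cX$. A term with $j(\xi)\ge j$, multiplied by $D_{j-1}$, has all its poles inside the contour and is $O(x^{-2})$ at infinity. Its integral vanishes. A term with $j(\xi)<j$ has at most the pole $0$ inside, and contributes $\rho^{-5}D_{j-1}(0)$ in modulus. The total is $O(\rho^{-2})D_{j-1}(-p)$.

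It remains to bound $(\Psi-\Phi)D_{j-1}$. On the contour, $|\Psi|$ and $|\Phi|$ are at most $\rho^{O(1)}$. Since $1/U<p$,
$$\frac{|D_{j-1}(x)|}{D_{j-1}(-p)}\le\prod_{i=1}^{\min(j-1,N)}|1-u_ix|\le4^N=e^{o(\Lambda)} .$$
If $j\le N_0$ or $x\notin\Sigma$, then $|\Psi-\Phi|\le\rho^{O(1)}e^{-\Lambda/2}$ by \eqref{out}. Otherwise the product is at most $e^{-c_2\ell^2}$ by \eqref{amp}. The contour has length less than $2\pi$, so the integral is $o(p)D_{j-1}(-p)$. This proves \eqref{alpha}.

\emph{Step 3: the matrix.} To each real $\xi\in\cX$ and each conjugate pair in $\cX$ we attach a block $B$, the negative of an irreducible generator, and positive vectors $\mathbf a,\mathbf b$. They are chosen so that
\begin{equation}\label{block}
\mathbf a^T(B-x)^{-1}\mathbf b=\sum\Big(\frac{w_\xi}{-x}+\frac{d_\xi}{\xi-x}\Big),
\end{equation}
where the sum runs over the one or two points concerned.

For real $\xi$, take the symmetric walk on a path of $q$ states with jump rate $\xi/(4\sin^2\frac\pi{2q})$. We use $q=m+1$ for $\xi=1/u_0$ and call this block the \emph{long path}. For any other real $\xi$ we use $q=2$. The vector $\varphi_i=\cos(\pi(i-\frac12)/q)$ satisfies $B\varphi=\xi\varphi$. Put
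$$\mathbf b=\one+\varphi/2,\qquad\mathbf a=(w_\xi\one+4d_\xi\varphi)/q .$$

For a conjugate pair, take a walk on a triangle with rates $\kappa_\pm$ in the two directions. The nonzero eigenvalues of $B$ are $\frac32(\kappa_++\kappa_-)\pm\ii\frac{\sqrt3}2(\kappa_+-\kappa_-)$. Since $\xi\in\Sigma$, we can choose $\kappa_\pm>0$ so that $B\varphi=\xi\varphi$ for $\varphi_s=e^{2\pi\ii s/3}$. Put
$$\mathbf b=\one+\tfrac12\re\varphi,\qquad\mathbf a=\big(2w_\xi\one+8\re(d_\xi\bar\varphi)\big)/3 .$$
In both cases \eqref{block} follows from orthogonality, and positivity follows from \eqref{dw}.

Add a chain of states $1,\ldots,M$, with $M$ chosen so that there are $n$ states in total. Then $M=k-O(\rho^3)$, and $M/\rho^3$ is as large as we wish if $c_1$ is small. Define a block triangular matrix $\cA_0$ as follows. Its diagonal consists of $r_1,\ldots,r_M$ and the blocks $B$. It has entries $-1$ at $(j,j+1)$ for $j<M$, and the row $j(\xi)$ has the entries $-\mathbf a^T$ in the columns of the block of $\xi$. Obtain $\cA$ from $\cA_0$ by subtracting, in the first column, $\alpha_j$ in the row $j$ and $\mathbf b$ in the rows of each block. The matrix $\cA$ is irreducible and has nonpositive off-diagonal entries.

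The determinant formula for a rank-one perturbation, together with \eqref{theta}, \eqref{newton} and \eqref{block}, gives for $|x|\ge4p$
$$\det(\cA-x)=\det(\cA_0-x)\Big(\Phi(x)+\sum_{j>M}\frac{\alpha_j}{D_j(x)}\Big)=\det(\cA_0-x)\,\Phi(x)\,(1+\varepsilon(x)),$$
where, with $u=1/x$,
$$\varepsilon(x)=\frac1{\Psi(x)}\cdot\frac{E(u)}{\prod_{i=1}^N(1-u/u_i)}\cdot\sum_{j>M}\alpha_j(-u)^j .$$
The middle factor is entire in $u$. It is at most $e^{O(\rho^3)}$ by the maximum principle on $|u|\le3\rho$. Also $|\Psi|\ge2/3$, and $\alpha_j\le p^je^{o(\Lambda)}$ by \eqref{alpha}. Hence $|\varepsilon|\le e^{O(\rho^3)}4^{-M}<1$ once $c_1$ is small enough.

In $|x|\ge4p$, the function $\Phi$ has no zeros. Its poles cancel all zeros of $\det(\cA_0-x)$ there, except for those coming from the $m-1$ highest eigenvalues of the long path. Therefore $\cA$ has at least $n-(m-1)=k+1$ eigenvalues in $|x|<4p$, and all its eigenvalues outside this disc are positive.

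\emph{Step 4: the network.} By the Perron--Frobenius theorem, $\cA$ has a real eigenvalue $-\sigma$ with positive right and left eigenvectors $f$ and $g$. On the long path the eigenvector equations read
\begin{equation}\label{pf}
(B+\sigma)f=f_1\mathbf b,\qquad(B+\sigma)g=g_{j(1/u_0)}\mathbf a,
\end{equation}
where the scalars on the right are values at states of the chain. Summing the first equation over the path shows that $\sigma>0$. Hence $\sigma<4p$ by Step 3. The matrix
$$L=-\diag(f)^{-1}(\cA+\sigma)\diag(f)$$
is an irreducible generator with masses $\pi_i=f_ig_i$, and $\hat\lambda_k\le8p=16/\rho$.

By \eqref{pf} and \eqref{dw}, the restrictions of $f$ and $g$ to the long path are multiples of vectors $\one+\theta\varphi$ with $|\theta|\le1/2$. Each of them varies by a factor of at most $3$. Let $\kappa\ge m^2/(\pi^2u_0)$ be the jump rate of the long path. Every edge of this path then has conductance at least $\kappa/9$ times the largest mass on the path.

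Only $k-1$ states lie off the long path. Among any $k+1$ disjoint nonempty sets, two therefore lie inside it, and each of these two is left by an edge of the path. By \eqref{minimax}, $\gamma_k\ge\kappa/9\gtrsim m^2/\ell^2$. Consequently
$$\frac{\hat\lambda_k}{\gamma_k}\lesssim\frac{\ell^2}{\rho\,m^2}\lesssim\frac{\log^2k}{k^{1/3}m^2},$$
as required.\qed

\begin{thebibliography}{99}
\bibitem{BD} N. Berglund and S. Dutercq, The Eyring--Kramers law for Markovian jump processes with symmetries, \emph{J. Theoret. Probab.} 29 (2016).
\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Metastability and low lying spectra in reversible Markov chains, \emph{Comm. Math. Phys.} 228 (2002).
\bibitem{BH} M. Boyle and D. Handelman, The spectra of nonnegative matrices via symbolic dynamics, \emph{Ann. of Math.} 133 (1991).
\bibitem{B} V. A. Buslov, Digraphs of potential barriers: properties of their tree structure and algorithm for constructing minimum spanning forests, arXiv:2504.14484.
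\bibitem{C} M. Cameron, Computing the asymptotic spectrum for networks representing energy landscapes using the minimal spanning tree, arXiv:1402.2869.
\bibitem{CG} M. Cameron and T. Gan, Spectral analysis and clustering of large stochastic networks. Application to the Lennard-Jones-75 cluster, \emph{Molecular Simulation} 42 (2016).
\bibitem{DS} P. Diaconis and D. Stroock, Geometric bounds for eigenvalues of Markov chains, \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{EH} H. Edelsbrunner and J. Harer, \emph{Computational Topology: An Introduction}, AMS, 2010.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem{GC} T. Gan and M. Cameron, A graph-algorithmic approach for the study of metastability in Markov chains, arXiv:1607.00078.
\bibitem{HS} R. Holley and D. Stroock, Simulated annealing via Sobolev inequalities, \emph{Comm. Math. Phys.} 115 (1988).
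\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Topics in Matrix Analysis}, Cambridge University Press, 1991.
\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., AMS, 2017.
\bibitem{MS} J. C. Mehta and L. J. Schulman, Edge expansion and spectral gap of nonnegative matrices, arXiv:1909.12497.
\bibitem{Mi} L. Miclo, Comportement de spectres d'op\'erateurs de Schr\"odinger \`a basse temp\'erature, \emph{Bull. Sci. Math.} 119 (1995).
\bibitem{P} I. Podlubny, \emph{Fractional Differential Equations}, Academic Press, 1999.
\bibitem{W} A. D. Wentzell, On the asymptotics of eigenvalues of matrices with elements of order $\exp\{-V_{ij}/(2\varepsilon^2)\}$, \emph{Dokl. Akad. Nauk SSSR} 202 (1972).
\end{thebibliography}

\end{document}
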